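\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{On simplicial $d$-spheres not linearly embeddable in the euclidean $2d$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every simplicial $d$-complex embeds linearly in $\R^{2d+1}$. We show that for $d\geq 3$ this dimension is needed already for spheres. More strongly, for every $k$ there is a shellable flag $d$-sphere which is not a union of $k$ subcomplexes that embed linearly in $\R^{2d}$. In particular, there are triangulated $3$-spheres with no linear embedding in $\R^4$, which answers an old question. We also show that every closed surface of large genus has a triangulation with no linear embedding in $\R^4$. The obstruction comes from counting simplices in triple intersections of link-complexes.
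\end{abstract}

\section{Introduction and Overview of Results}\label{section:intro}

A triangulated sphere is topologically as simple as possible, and one might expect to be able to draw it, with flat simplices and without self-intersections, in a space of low dimension. For $2$-spheres this is true by the theorem of Steinitz: each of them is the boundary of a convex polytope in $\R^3$. In higher dimensions there are many spheres that bound no convex polytope, see \cite{Gru67,Kal88}. It is an old question, usually attributed to Gr\"unbaum, whether only the convexity is lost. Does every triangulated $3$-sphere embed linearly in $\R^4$? More generally, does every PL $d$-sphere embed linearly in $\R^{d+1}$? Mihalisin and Williams \cite{MW02} found such embeddings for the two non-polytopal $3$-spheres with eight vertices. To our knowledge the question has remained open.

Any $d$-complex embeds linearly in $\R^{2d+1}$, by placing its vertices in general position. We show that nothing better holds for spheres, even if we may cut the sphere into a bounded number of pieces and embed each piece on its own.

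\begin{Theorem}\label{theorem:main}
Let $d\geq 3$ and $k\geq 1$. There is a shellable flag triangulation of the $d$-sphere which is not a union of $k$ subcomplexes, each linearly embeddable in $\R^{2d}$.
\end{Theorem}

Thus the least dimension in which all PL $d$-spheres embed linearly is $d+1$ for $d\leq 2$, and $2d+1$ for $d\geq 3$. For instance, some shellable $3$-spheres require $\R^7$.

There is a corresponding question for surfaces. Some triangulated orientable surfaces have no linear embedding in $\R^3$ \cite{BG00,Sch10}. In $\R^4$ there is more room, and all triangulations of the torus and of the projective plane embed linearly \cite{BS95}. As far as we know, no triangulated surface was known to require $\R^5$.

\begin{Theorem}\label{theorem:manifolds}
Let $k\geq 1$. Let $M$ be a closed triangulable manifold of dimension $d\geq 3$, or let $d=2$ and let $M$ be a closed connected surface, orientable or not, whose genus is large enough in terms of $k$. Then $M$ has a triangulation which is not a union of $k$ subcomplexes, each linearly embeddable in $\R^{2d}$.
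\end{Theorem}

Our starting point is the method of Parsa \cite{Par18}. He observed that in a $d$-complex embeddable in $\R^{2d}$ the common intersection of three link-complexes is restricted. Applying H\"older's inequality one dimension at a time, he turned this into an upper bound on the number of $d$-simplices; compare also \cite{Erd64}. Such a bound cannot by itself exclude a sphere, which does embed topologically. However, the same count shows that a dense family of simplices has \emph{many} crossings, and linear maps on $n$ vertices have only $n^{O(n)}$ crossing patterns. Together these two facts confine all linearly embeddable families to a short list of sparse sets. A random family with slightly more than linearly many simplices has only $O(n)$ members in each of these sets. It is so sparse that we may assume its simplices meet only in vertices, and we prove that every such family extends to a shellable sphere.

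\paragraph{Remark.}
Complexes that embed piecewise linearly but not linearly were constructed by Brehm \cite{Bre83} and by Brehm and Sarkaria \cite{BrSa92}. The work closest to ours is the following. Newman and Pavelka \cite{NP} studied linear embeddings of random complexes, and the idea of a union bound over the crossing patterns of point sets is theirs. Lee and Nevo \cite{LN}, in a study of colorings, embedded families of simplices meeting only in vertices piecewise linearly, and extended them to triangulations by a theorem of Adiprasito and Pat\'akov\'a \cite{AP}. Combining these two ideas would be another route to the case $k=1$ of Theorem~\ref{theorem:main} without shellability, although we have not seen this conclusion drawn. Shellability needs a different extension argument. For general $k$ we use the count in link-complexes, together with the method of Kleitman and Winston \cite{KW82}.

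\paragraph{organization of the paper}
Section~\ref{section:background} fixes notation and states the known results that we use. In Section~\ref{section:spheres} we extend sparse complexes to shellable spheres, and for $d=2$ to surfaces. In Section~\ref{section:bound} we construct sparse complexes all of whose embeddable subcomplexes are small, and deduce Theorems~\ref{theorem:main} and~\ref{theorem:manifolds}. A combinatorial lemma needed there is proved in Section~\ref{ssection:comb}.

\section{Basic Concepts}\label{section:background}

All complexes are finite abstract simplicial complexes. We identify a simplex with the complex of its faces, and write $*$ for the join. A $d$-complex is \emph{pure} if all its maximal simplices, or \emph{facets}, have dimension $d$. For a pure $d$-complex $B$, the \emph{boundary} $\partial B$ is generated by the $(d-1)$-simplices that lie in exactly one facet. For a set $V$ of vertices, $B[V]$ consists of the simplices of $B$ contained in $V$. The \emph{link-complex} of a vertex $v$ consists of the simplices $\tau\not\ni v$ with $v*\tau\in B$. Its join with $v$ is the \emph{star} of $v$.

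A complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex. We call a pure complex \emph{loose} if any two facets share at most one vertex. Constants in the $O$-notation depend only on $d$.

\paragraph{linear embeddings and crossings}
A placement of the vertices of a complex in $\R^{2d}$ extends affinely to each simplex. It is a \emph{linear embedding} if the resulting map is injective. Two $d$-simplices \emph{cross} if they have no common vertex and their images intersect. A linear embedding has no crossings, and this remains so after a small perturbation into general position. We use two classical facts. Here $[3]$ denotes three isolated vertices.

\begin{itemize}
\item[(E1)] For every placement in $\R^{2d}$ of the join of $d+1$ copies of $[3]$, two of its $d$-simplices cross. This is due to van Kampen \cite{vK32}; see also \cite{Mat03}.
\item[(E2)] The placements of $N$ labelled points in general position in $\R^{2d}$ give rise to only $N^{O(N)}$ different crossing relations.
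\end{itemize}

For (E2), recall that there are $N^{O(N)}$ order types, that is, lists of orientations of all $(2d+1)$-tuples \cite{Alo86,GP86}. Any $2d+2$ of the points have a unique affine dependence up to scaling, and the signs of its coefficients are determined by the order type. Two $d$-simplices on these points cross exactly when they are the positive and the negative part of this dependence.

\paragraph{shellings}
A \emph{shelling} of a pure complex is an ordering $F_1,F_2,\ldots$ of its facets such that, for $i>1$, the complex $F_i\cap(F_1\cup\dots\cup F_{i-1})$ is a non-empty union of codimension one faces of $F_i$. A facet of a polytope is \emph{visible} from a point $x$ if its hyperplane strictly separates $x$ from the interior of the polytope.

\begin{itemize}
\item[(S1)] Let $P$ be a simplicial polytope, and let $x\notin P$ lie on no facet hyperplane. Then $\partial P$ has a shelling in which the facets visible from $x$ come first, and the reverse order is also a shelling \cite{BM71}, \cite[Lecture 8]{Zie95}. In particular, the star of each vertex of $\partial P$ is shellable.
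\item[(S2)] A shellable $d$-complex in which every $(d-1)$-simplex lies in exactly two facets is a PL sphere \cite{DK74}.
\item[(S3)] A stellar subdivision of a shellable complex is shellable \cite{PB80}.
\end{itemize}

\paragraph{inscribed polytopes}
Let $\Sph$ be the unit sphere in $\R^d$. Every point of a finite subset of $\Sph$ is a vertex of its convex hull. We say that points are added to a finite subset of $\Sph$ \emph{generically} if each new point avoids the affine hull of any $d$ or fewer of the points already present. This excludes only a nowhere dense subset of $\Sph$. The boundary complex of a simplicial polytope does not change when its vertices are moved slightly.

\section{Loose Complexes in Shellable Spheres}\label{section:spheres}

In this section we prove that looseness alone allows a complex to be completed to a shellable sphere.

\begin{Theorem}\label{theorem:extend}
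Let $d\geq 3$. Every loose $d$-complex $K$ is a subcomplex of a shellable $d$-sphere. If $K$ is flag, the sphere can be chosen to be flag.
\end{Theorem}

Let $V$ be the vertex set of $K$. Vertices outside $V$ are called \emph{helpers}. We grow a shellable ball, keeping all of $V$ on its boundary. The boundary is always that of an inscribed polytope. We move the points of $V$ around on this polytope and use helpers to keep them non-adjacent, except when a facet of $K$ is to be inserted. Only the boundary is placed in $\R^d$; the ball is abstract.

Formally, a \emph{stage} is a pair $(B,P)$ as follows. The complex $B$ is a shellable $d$-complex in which every $(d-1)$-simplex lies in at most two facets. The polytope $P$ is a simplicial $d$-polytope with vertices on $\Sph$. The complex $\partial B$ contains $V$ and is identified with $\partial P$.

\begin{Lemma}\label{lemma:moves}
Let $(B,P)$ be a stage, and let $P'$ be a simplicial $d$-polytope obtained from $P$ in one of the following ways.
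\begin{itemize}
\item[(a)] A point $x\in\Sph$ is added to the vertex set, as a helper.
\item[(b)] A helper $x$ is deleted from the vertex set, and every simplex of $(\partial P')[V]$ that belongs to $B$ belongs to $\partial P$.
\end{itemize}
Then there is a stage $(B',P')$ with $B'[V]=B[V]\cup(\partial P')[V]$. In case (a) this equals $B[V]$.
\end{Lemma}

\begin{proof}
Let $D\subset\partial B$ be a $(d-1)$-complex with a shelling $F_1,\ldots,F_t$, and let $y$ be a new vertex. Adding $y*F_1,\ldots,y*F_t$ continues any shelling of $B$. Indeed, $y*F_1$ meets $B$ in $F_1$, and for $i>1$ the simplex $y*F_i$ meets the preceding facets in
\[
F_i\ \cup\ y*\bigl(F_i\cap(F_1\cup\dots\cup F_{i-1})\bigr).
\]
Each $(d-1)$-simplex still lies in at most two facets. In the boundary, the facets of $D$ are replaced by those of $y*\partial D$. We call this \emph{coning off} $D$. It does not change $B[V]$.

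In both cases of the lemma, $x$ lies on no facet hyperplane of the smaller polytope, since the larger one is simplicial. For (a), cone off the facets of $P$ visible from $x$. They form a shellable complex by (S1), and the new boundary is $\partial P'$.

For (b), we first \emph{renew} the helpers on the boundary. That is, for each of them in turn we cone off its star in the current boundary, and let the new vertex take its place in $P$. We claim that afterwards
\begin{equation}\label{eq:fresh}
\parbox{0.8\textwidth}{a simplex of $B$ which contains a helper, and all of whose vertices are in $\partial B$, belongs to $\partial B$.}
\end{equation}
Let $\rho$ be such a simplex. Let $y'$ be its most recently created vertex, which replaced $y$. Then $\rho$ was created when the star of $y$ was coned off, and $y\notin\rho$. So $\rho$ was in the boundary just after that step. A later renewal removes from the boundary only simplices containing the replaced vertex, and that vertex is not in $\rho$. This proves \eqref{eq:fresh}. We keep the names $B$ and $x$ after the renewal. The hypothesis of (b) is unaffected.

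By (S1), choose a shelling $F_1,\ldots,F_s$ of $\partial P'$ in which the facets visible from $x$ are $F_1,\ldots,F_t$, where $t<s$. Put
\[
D=F_1\cup\dots\cup F_t,\qquad E=F_{t+1}\cup\dots\cup F_s.
\]
Then $D\cap E=\partial D$ and $\partial P=E\cup(x*\partial D)$. A simplex of $D$ outside $\partial D$ is not in $\partial P$. Hence it is not in $B$: this follows from \eqref{eq:fresh} if it contains a helper, and from the hypothesis otherwise. Therefore
\[
B\cap(x*D)=x*\partial D.
\]
Now add $x*F_t,x*F_{t-1},\ldots,x*F_1$, in this order. The simplex $x*F_i$ meets the preceding facets in
\[
x*\bigl(F_i\cap(\partial D\cup F_{i+1}\cup\dots\cup F_t)\bigr)
= x*\bigl(F_i\cap(F_{i+1}\cup\dots\cup F_s)\bigr).
\]
This is a non-empty union of codimension one faces, because $F_s,\ldots,F_1$ is a shelling. So $B'=B\cup(x*D)$ is shellable.

For each $(d-2)$-simplex $\rho$ of $D$, the simplex $x*\rho$ now lies in exactly two facets. Each of $F_1,\ldots,F_t$ lies in exactly one. All other incidences are unchanged, so $\partial B'=D\cup E=\partial P'$. Finally, $x$ is a helper, so the new simplices contained in $V$ all belong to $D\subset\partial P'$.
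\end{proof}

We next move the points of $V$. Let $\mathcal C$ be the space of injective maps $p:V\to\Sph$. It is connected, since $\Sph$ has dimension $d-1\geq 2$. For $p\in\mathcal C$ and a finite set $W\subset\Sph\setminus p(V)$, write
\[
P(p,W)=\conv(p(V)\cup W).
\]
We call $W$ a \emph{screen} for $p$ if
\begin{itemize}
\item[(i)] for all distinct $u,v\in V$, the midpoint of $p(u)$ and $p(v)$ is interior to $\conv W$, and
\item[(ii)] any $d+1$ points of $p(V)\cup W$, at most one of them in $p(V)$, are affinely independent.
\end{itemize}
The midpoints lie in the open unit ball, so a sufficiently dense generic set is a screen. By (i), no facet of $P(p,W)$ contains two points of $p(V)$. By (ii), this polytope is then simplicial.

\begin{Lemma}\label{lemma:move}
Let $W$ and $W'$ be screens for $p$ and $p'$, and let $(B,P(p,W))$ be a stage. Then there is a stage $(B',P(p',W'))$ with $B'[V]=B[V]$.
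\end{Lemma}

\begin{proof}
Suppose first that $p=p'$. Choose a screen $W''$ by adding points generically to $p(V)\cup W\cup W'$. Pass through
\[
W,\quad W\cup W'',\quad W'',\quad W'\cup W'',\quad W',
\]
adding or deleting one point at a time. Every intermediate set is a screen for $p$. So every intermediate polytope is simplicial, and its boundary induces only isolated vertices on $V$. Lemma~\ref{lemma:moves} applies to each step and leaves $B[V]$ unchanged.

In general, call $q\in\mathcal C$ \emph{reachable} if there is a stage $(B',P(q,X))$ with $B'[V]=B[V]$, for some screen $X$ for $q$. By the first paragraph, such a stage then exists for every screen for $q$. Fix any $q\in\mathcal C$ and a screen $X$ for it. For all $q'$ in a neighborhood of $q$, the set $X$ is still a screen, and $P(q',X)$ has the same labelled boundary complex as $P(q,X)$. Hence either all or none of the points of this neighborhood are reachable. As $\mathcal C$ is connected and $p$ is reachable, so is $p'$.
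\end{proof}

Call a stage \emph{screened} if its polytope is $P(p,W)$ for some $p\in\mathcal C$ and some screen $W$ for $p$.

\begin{Lemma}\label{lemma:insert}
Let $(B,P)$ be a screened stage, and let $\sigma\subset V$ consist of $d+1$ vertices, no two of them adjacent in $B$. Then there is a screened stage $(B',P')$ with $B'[V]=B[V]\cup\sigma$.
\end{Lemma}

\begin{proof}
Let $H$ be a hyperplane through the center of $\Sph$. Choose $p_0\in\mathcal C$ such that $p_0(\sigma)\subset H$, any $d$ points of $p_0(\sigma)$ are affinely independent, and $p_0(V\setminus\sigma)$ is strictly below $H$. The affine dependence of $p_0(\sigma)$ has no zero coefficient. Its signs partition $\sigma$ into sets $\sigma^+$ and $\sigma^-$. Each has at least two elements, since the points lie on $\Sph$.

If two vertices of $V$ are not both in $\sigma$, their midpoint lies in the open lower half of the unit ball. Choose generically a finite set $W_0$ in the open lower hemisphere, so dense that all these midpoints are interior to $\conv W_0$. A facet of $P(p_0,W_0)$ can then contain two vertices of $V$ only if both are in $\sigma$. By genericity, $\conv p_0(\sigma)$ is the only facet that is not a simplex. No other facet contains $\sigma^+$, because $\conv p_0(\sigma^+)$ meets the relative interior of $\conv p_0(\sigma)$.

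Move one point of $p_0(\sigma)$ slightly along $\Sph$, to one side of $H$ or to the other. This gives two placements $p_+$ and $p_-$. The simplex facets of $P(p_0,W_0)$ persist, and the remaining facet breaks into the upper facets of the thin $d$-simplex $\conv p_\pm(\sigma)$. These form the two triangulations of $p_0(\sigma)$. With suitable naming, they are
\[
\{\sigma\setminus\{u\}:u\in\sigma^+\}\ \text{ for }p_+,\qquad
\{\sigma\setminus\{u\}:u\in\sigma^-\}\ \text{ for }p_-.
\]
Enlarge $W_0$ generically to a set $W_1$ which is a screen for both $p_+$ and $p_-$. Whenever $W_0\subset W\subset W_1$, the polytopes $P(p_\pm,W)$ are simplicial, and each of their edges with both ends in $V$ lies in $\sigma$. We now proceed in four steps.

First, pass to a stage with polytope $P(p_+,W_1)$, by Lemma~\ref{lemma:move}.

Second, delete the points of $W_1\setminus W_0$ one at a time. We check the hypothesis of Lemma~\ref{lemma:moves}(b). It concerns only faces of $\sigma$ of positive dimension, and at the start none of these is in $B$. Such a face can enter $B$ only as a face of the current polytope. It then remains a face of the polytope when further helpers are deleted. So the hypothesis holds at each deletion. At the end the polytope is $P(p_+,W_0)$, and every face of $\sigma$ that lies in $B$ lies in $\partial B$.

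Third, add the $d$-simplex $\sigma$. The face $\sigma^+$ is not in $\partial B$, hence not in $B$. So $\sigma$ meets $B$ exactly in the union of the boundary facets $\sigma\setminus\{u\}$, $u\in\sigma^+$. This continues the shelling, and gives a stage with polytope $P(p_-,W_0)$.

Fourth, add the points of $W_1\setminus W_0$ by Lemma~\ref{lemma:moves}(a). The resulting stage is screened, and the simplices added to $B[V]$ are exactly the missing faces of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:extend}]
Choose $p\in\mathcal C$ and a screen $W$. The cone over $\partial P(p,W)$ from a new vertex gives a screened stage in which $B[V]$ has no edges. Insert the facets of $K$ one after another by Lemma~\ref{lemma:insert}. This is possible because no two of them share an edge. Finally, cone off the whole boundary, which is shellable by (S1). By (S2) we obtain a shellable $d$-sphere $S\supset K$.

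Now assume that $K$ is flag. Perform stellar subdivisions at all simplices of $S$ outside $K$, in order of decreasing dimension. Write $b_\rho$ for the barycenter of $\rho$. The new sphere contains $K$ and is shellable by (S3). Its simplices are the sets
\[
\tau\cup\{b_{\rho_1},\ldots,b_{\rho_j}\},\qquad
\tau\in K,\quad \rho_i\in S\setminus K,\quad \tau\subset\rho_1\subset\dots\subset\rho_j,
\]
where $\tau$ may be empty and $j\geq 0$. Consider a set of pairwise adjacent vertices. Those in $V$ are pairwise adjacent in $K$, so they form a simplex $\tau\in K$. The others are barycenters of pairwise comparable simplices, each containing $\tau$. Thus the set is a simplex, and the sphere is flag.
\end{proof}

\subsection{Surfaces for $d=2$}

For $d=2$ the graph of a loose complex need not be planar, so we have to allow handles.

\begin{Lemma}\label{lemma:surface}
Every loose $2$-complex $K$ is a proper subcomplex of a triangulated closed connected orientable surface.
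\end{Lemma}

\begin{proof}
Orient the triangles of $K$ arbitrarily. At each vertex, order the incident edges cyclically so that the two edges of each triangle are consecutive, in the order given by its orientation. This is possible since each edge lies in exactly one triangle. These cyclic orders define a cellular embedding of each component of the graph of $K$ in a closed orientable surface, with the triangles of $K$ among the faces.

Consider any other face, with boundary walk $u_1,\ldots,u_\ell$. Here $\ell\geq 3$. Add new vertices $w_1,\ldots,w_\ell,z$, and fill the face with the triangles
\[
u_iu_{i+1}w_i,\qquad w_{i-1}w_iu_i,\qquad w_{i-1}w_iz\qquad(i\bmod\ell).
\]
The result is a simplicial complex even if the walk repeats vertices. Each component has such a face. Join the components by connected sums at new triangles.
\end{proof}

\section{Bounding the Number of $d$-Simplices in Embeddable Subcomplexes}\label{section:bound}

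It remains to find loose complexes that are far from being linearly embeddable.

\begin{Theorem}\label{theorem:sparse}
Let $d\geq 2$ and $\gamma=1/(2\cdot 3^{d+1})$. There is a constant $C=C(d)$ such that, for all large $n$, there is a loose flag $d$-complex $K$ with at most $(d+1)n$ vertices and at least $n^{1+\gamma}/2$ facets, in which every subcomplex linearly embeddable in $\R^{2d}$ has fewer than $Cn$ simplices of dimension $d$.
\end{Theorem}

Put $r=d+1$. Let $V_1,\ldots,V_r$ be disjoint sets of $n$ vertices each. Let $U$ be the set of the $n^r$ simplices having one vertex in each $V_i$. The \emph{density} of $A\subset U$ is $|A|/n^r$. The next lemma is a counting form of the argument with triple intersections of link-complexes.

\begin{Lemma}\label{lemma:crossings}
Place the vertices in $\R^{2d}$. If $A\subset U$ has density $\alpha\geq(6r/n)^{1/3^r}$, then some simplex of $A$ crosses at least $n^{r-1}/6^r$ simplices of $A$.
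\end{Lemma}

\begin{proof}
For each $i$, choose $x_i^1,x_i^2,x_i^3\in V_i$ uniformly and independently. We claim, for any $r\geq 1$ and any density $\alpha$, that with probability at least $\alpha^{3^r}$ all the $3^r$ simplices $\{x_1^{j_1},\ldots,x_r^{j_r}\}$ belong to $A$.

This is clear for $r=1$. For $r>1$ and $\tau\in V_1\times\dots\times V_{r-1}$, let $\kappa(\tau)$ be the fraction of vertices $v\in V_r$ with $v*\tau\in A$. The average of $\kappa$ is $\alpha$. Let $\alpha'$ be the fraction of these $\tau$ that lie in all three link-complexes of $x_r^1,x_r^2,x_r^3$. By H\"older's inequality,
\[
\mathbb E[\alpha']=\frac{1}{n^{r-1}}\sum_\tau\kappa(\tau)^3\geq\alpha^3.
\]
Apply the induction hypothesis to the triple intersection. By convexity, the required probability is at least $\mathbb E[(\alpha')^{3^{r-1}}]\geq\alpha^{3^r}$, as claimed.

Two of the chosen vertices coincide with probability at most $3r/n$. So with probability at least $3r/n$ they span a join of $r$ copies of $[3]$ with all its facets in $A$. By (E1), two of these facets cross. There are $6^r$ ordered pairs of index vectors $j,j'\in\{1,2,3\}^r$ that differ in every coordinate. For each of them, the corresponding pair of simplices is uniformly distributed in $U\times U$. Hence $A$ contains at least $(3r/n)\,6^{-r}n^{2r}$ ordered crossing pairs. Dividing by $|A|\leq n^r$ gives the lemma.
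\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sparse}]
Fix a placement in general position, and let $G$ be the graph on $U$ whose edges are the crossing pairs. By Lemma~\ref{lemma:crossings}, we may apply Lemma~\ref{lemma:comb} below to $G$ with
\[
N=n^r,\qquad R=(6r/n)^{2\gamma}n^r,\qquad \Delta=n^{r-1}/6^r.
\]
Here $N/\Delta=6^rn$. We obtain $n^{O(n)}$ subsets of $U$, each of density at most
\[
(6r/n)^{2\gamma}+6^rn^{1-r}=O(n^{-2\gamma}),
\]
such that every family without crossings lies in one of them.

By (E2) there are only $n^{O(n)}$ possible graphs $G$. A linear embedding of a subfamily of $U$ can be extended to the unused vertices and perturbed into general position without creating crossings within the subfamily. Thus there are constants $c_1,c_2$ and a list $\mathcal A$ of at most $n^{c_1n}$ subsets of $U$, each of density at most $c_2n^{-2\gamma}$, such that
\begin{equation}\label{eq:cover}
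\text{every linearly embeddable subfamily of $U$ lies in a member of $\mathcal A$.}
\end{equation}

Choose $m=\lceil n^{1+\gamma}\rceil$ simplices $\sigma_1,\ldots,\sigma_m\in U$ uniformly and independently. Let $C$ be an integer larger than both $2ec_2$ and $c_1/\gamma$. For a fixed $A\in\mathcal A$, the probability that $\sigma_i\in A$ for at least $Cn$ indices $i$ is at most
\[
\binom{m}{Cn}\bigl(c_2n^{-2\gamma}\bigr)^{Cn}
\leq\Bigl(\frac{e\,m\,c_2\,n^{-2\gamma}}{Cn}\Bigr)^{Cn}
\leq n^{-\gamma Cn}.
\]
Hence, with probability tending to one, this happens for no member of $\mathcal A$.

Call a pair of indices \emph{bad} if the two simplices share at least two vertices. Call a triple $i,j,l$ of distinct indices \emph{bad} if there are three distinct vertices lying in $\sigma_i\cap\sigma_j$, $\sigma_j\cap\sigma_l$ and $\sigma_l\cap\sigma_i$, respectively. Any two of these vertices lie in a common simplex of $U$, so the three belong to different classes. A given pair is therefore bad with probability $O(n^{-2})$, and a given triple with probability $O(n^{-3})$. The expected number of bad pairs and triples is
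\[
O(m^2n^{-2}+m^3n^{-3})=O(n^{3\gamma})=o(m).
\]
By Markov's inequality, with probability tending to one there are at most $m/2$ of them.

Fix an outcome with both properties, and discard one index from each bad pair and each bad triple. The remaining simplices are distinct and generate a loose complex $K$ with at least $m/2$ facets. By \eqref{eq:cover}, its linearly embeddable subcomplexes have fewer than $Cn$ simplices of dimension $d$.

Finally, any three pairwise adjacent vertices of $K$ lie in one facet, since otherwise the facets containing the three edges would form a bad triple. Given a set of at least two pairwise adjacent vertices, the unique facet containing two of them therefore contains all the others. So $K$ is flag.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem:main} and~\ref{theorem:manifolds}]
Take $K$ from Theorem~\ref{theorem:sparse}, with $n$ so large that $n^{1+\gamma}/2\geq kCn$. Suppose that a complex containing $K$ is a union of subcomplexes $L_1,\ldots,L_k$. Then some $L_i\cap K$ has at least $Cn$ simplices of dimension $d$, so $L_i$ is not linearly embeddable in $\R^{2d}$. It is therefore enough to find triangulations that contain $K$.

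For $d\geq 3$, Theorem~\ref{theorem:extend} gives a shellable flag sphere $S\supset K$, and Theorem~\ref{theorem:main} follows. The connected sum of any triangulation of $M$ with $S$, taken at a facet of $S$ outside $K$, is a triangulation of $M$ containing $K$. For $d=2$, Lemma~\ref{lemma:surface} gives an orientable surface containing $K$, say of genus $g$. Connected sums at a triangle outside $K$ give all orientable surfaces of genus at least $g$, and all non-orientable surfaces of genus at least $2g+1$.
\end{proof}

\paragraph{Remark.}
Adiprasito and Benedetti \cite{AB} proved that a collapsible $d$-complex embeds linearly in $\R^{2d}$ after sufficiently many barycentric subdivisions. For $d\geq 3$, subdividing cannot be avoided even for balls. Take $k=2$ in Theorem~\ref{theorem:main} and remove the last facet of a shelling. What remains is a shellable, hence collapsible, $d$-ball with no linear embedding in $\R^{2d}$.

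\subsection{A Combinatorial Lemma}\label{ssection:comb}

The following is a standard form of the argument of Kleitman and Winston \cite{KW82}. We include its short proof.

\begin{Lemma}\label{lemma:comb}
Let $R,\Delta>0$, and let $G$ be a graph on $N$ vertices. Suppose that every set of at least $R$ vertices contains a vertex with at least $\Delta$ neighbors in that set. Then there are at most $(N+1)^{N/\Delta}$ sets, each of size at most $R+N/\Delta$, such that every independent set of $G$ lies in one of them.
\end{Lemma}

\begin{proof}
Order the vertices, and let $I$ be an independent set. Start with $T=\emptyset$ and with $A$ the set of all vertices. As long as $|A|\geq R$, let $u$ be the first vertex of $A$ with at least $\Delta$ neighbors in $A$. If $u\notin I$, remove $u$ from $A$. If $u\in I$, put $u$ into $T$, and remove $u$ and its neighbors from $A$.

Throughout the process $I\subset T\cup A$. At the end, $|A|<R$ and $|T|\leq N/\Delta$. An examined vertex belongs to $I$ exactly when it belongs to the final set $T$. So $T$ determines the whole process, and with it the final set $A$. There are at most $(N+1)^{N/\Delta}$ choices for $T$, and the corresponding sets $T\cup A$ are as required.
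\end{proof}

\section{Discussion}

We have shown that, for $d\geq 3$, being a shellable sphere does not lower the dimension needed for a linear embedding. Our examples are large, and we have not estimated the number of helpers. It would be interesting to know the least number of vertices of a $3$-sphere with no linear embedding in $\R^4$, and the least genus of a triangulated surface with no such embedding.

The obstruction depends on the facets of $K$ remaining undivided. After a barycentric subdivision there are more vertices than original facets, and the union bound over crossing patterns gives nothing. We do not know whether there is a number $s$ such that the $s$-th barycentric subdivision of every triangulated $3$-sphere embeds linearly in $\R^4$.

\end{document}
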